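\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bst}[1]{T\langle#1\rangle}
\newcommand{\lc}{\overline{0}}
\newcommand{\rc}{\overline{1}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\eps}{\varepsilon}

\title{The Height of Mallows Trees via Coin Tossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Mallows tree $T_{n,q}$ is the binary search tree of a permutation of $\{1,\dots,n\}$ sampled with a weight $q\in[0,1]$ per inversion. Addario-Berry and Corsini (2021) showed that its height divided by $n(1-q)+c^*\log n$ tends to $1$, in probability and in every $L_p$, however $q$ varies with $n$. Here $c^*=4.311\ldots$ is Devroye's constant for the uniform case $q=1$.

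We give a short, self-contained proof. Tossing $n$ coins cuts $T_{n,q}$ into a path with a $\mathrm{Binomial}(n,1-q)$ number of nodes and a family of conditionally independent Mallows trees. The path accounts for $n(1-q)$. The trees account for $c^*\log n$, by the classical arguments for $q=1$ with each size $m$ replaced by $1+q+\dots+q^{m-1}$. The same decomposition gives the known Poisson limit for the height, and the Gaussian limit for a wider range of $q$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

We identify the nodes of the infinite binary tree $T_\infty$ with the finite words in the letters $\lc$ (left) and $\rc$ (right). The root is the empty word $\varnothing$, and the depth $|v|$ of a node is its length. A \emph{tree} is a finite set $T\subset T_\infty$ that is closed under taking prefixes, and $uT=\{uv:v\in T\}$ is its copy rooted at $u$. The height of $T$ is $h(T)=\max\{|v|:v\in T\}$, with the convention $h(\emptyset)=-1$.

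A finite sequence $f$ of distinct numbers determines a \emph{binary search tree} $\bst{f}$. The empty sequence gives the empty tree. Otherwise, the entries smaller than $f(1)$ form a subsequence $f^-$, the larger ones form a subsequence $f^+$, and
\[
\bst{f}=\{\varnothing\}\cup\lc\bst{f^-}\cup\rc\bst{f^+}\,.
\]
Let $\Inv(f)$ count the pairs $i<j$ with $f(i)>f(j)$. For $q\in[0,1]$, a \emph{Mallows permutation}~\cite{Mallows} of $\{1,\dots,n\}$ takes each value $\sigma$ with probability proportional to $q^{\Inv(\sigma)}$, where $0^0=1$. Its binary search tree is the \emph{Mallows tree} $T_{n,q}$. Finally, $c^*=4.311\ldots$ denotes the root of $c\log(2e/c)=1$ in $[2,\infty)$.

Our purpose is to give a short proof of the main theorem of~\cite{ABC}.

\begin{thm}[Addario-Berry and Corsini]\label{thm:main}
Let $q_n\in[0,1]$ be arbitrary. As $n\to\infty$,
\[
\frac{h(T_{n,q_n})}{n(1-q_n)+c^*\log n}\longrightarrow1
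\]
in probability, and in $L_p$ for every $p>0$.
\end{thm}

Beyond elementary probability, the proof uses only the fact that a supercritical Galton--Watson process survives with positive probability. In particular, we do not assume the case $q_n\equiv1$, which is Devroye's theorem~\cite{Devroye}.

The other three theorems of~\cite{ABC} come with little extra work. When the linear term dominates, the height is strongly concentrated.

\begin{thm}\label{thm:tail}
If $n(1-q_n)/\log n\to\infty$, then for all $\eps,\lambda>0$,
\[
\p\big(|h(T_{n,q_n})-n(1-q_n)|>\eps n(1-q_n)\big)=O(n^{-\lambda})\,.
\]
\end{thm}

The next result is proved in~\cite{ABC} under the stronger hypothesis $n(1-q_n)/\log n\to\infty$. Section~6 of that paper asks whether this hypothesis is necessary; it is not.

\begin{thm}\label{thm:clt}
If $n(1-q_n)/(\log\log n)^2\to\infty$ and $nq_n\to\infty$, then
\[
\frac{h(T_{n,q_n})-n(1-q_n)-c^*\log\frac1{1-q_n}}{\sqrt{nq_n(1-q_n)}}\overset{d}{\longrightarrow}\mathrm{Normal}(0,1)\,.
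\]
\end{thm}

For very small $q_n$, the tree is close to a path.

\begin{thm}\label{thm:poisson}
If $nq_n\to\lambda<\infty$, then $n-1-h(T_{n,q_n})$ converges in law to $\mathrm{Poisson}(\lambda)$.
\end{thm}

After reviewing earlier work and fixing notation, we state the ingredients of the argument in Sections~\ref{sec:coins} and~\ref{sec:excess}. Sections~\ref{sec:decomp} and~\ref{sec:bounds} prove them and deduce Theorem~\ref{thm:main}. Theorems~\ref{thm:tail}--\ref{thm:poisson} are derived separately in Section~\ref{sec:limits}.

\subsection{Related work}\label{sec:related}

Devroye~\cite{Devroye} found the constant $c^*$ by comparing subtree sizes in $T_{n,1}$ with products of uniform variables. These products form a branching random walk, whose speed is given by the theorem of Hammersley, Kingman and Biggins~\cite{Biggins,Hammersley,Kingman}. Lemma~\ref{lem:brw} below is one half of a special case of that theorem, and we include its classical proof by an embedded Galton--Watson process. Finer estimates for $q=1$ appear in~\cite{DR,Drmota,Reed}. Bounding the height through a recursion for $\E[2^{h(T_{n,1})}]$ is a textbook method, see~\cite{Aslam} and~\cite[Section~12.4]{CLRS}; Lemma~\ref{lem:moment} adapts it.

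Mallows trees and their recursive description are due to Evans, Gr\"ubel and Wakolbinger~\cite{EGW}. Their local and scaling limits for fixed $q$ were found by Corsini~\cite{CorsiniLimits}, and heights for other non-uniform permutations are studied in~\cite{CorsiniRecord,CDF}.

The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one~\cite{ABC}, and we take two ideas from it. The first is to cut the tree along its rightmost path into Mallows trees of geometric sizes, and to sum over these with a discount for their position~\cite[Lemma~1.10 and Proposition~1.12]{ABC}. The second is to extend Devroye's coupling to $q<1$; our inequality~\eqref{eq:sizes} is a variant of~\cite[Lemma~2.8]{ABC}.

The main difference is in how the finite tree is decomposed. In~\cite{ABC}, it is built from the first $n$ \emph{entries} of an infinite Mallows permutation~\cite{GO}. The subtrees near the end of the rightmost path are then only partly filled. The analysis there involves a bivariate generating function for records and maxima, asymptotics for the mean number of records, the exact law of a threshold process, and a separate argument for each of three regimes of $n(1-q_n)/\log n$. Our decomposition may be thought of as keeping the $n$ smallest \emph{values} instead. The sizes of all the pieces are then run lengths in a row of coin tosses, and none of these tools is needed. We verify the decomposition directly, without infinite permutations.

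\subsection{Notation}

For an integer $m\ge0$, let $[m]_q=1+q+\dots+q^{m-1}$, so that $[0]_q=0$, $[1]_q=1$ and $mq^m\le[m]_q\le m$. Since
\[
[k+\ell]_q=[k]_q+q^k[\ell]_q\,,
\]
the map $m\mapsto[m]_q$ is non-decreasing and subadditive. We put $y_+=\max(y,0)$, and $X_n=o_\p(a_n)$ means that $X_n/a_n\to0$ in probability.

\subsection{Mallows trees and coin tosses}\label{sec:coins}

The only property of Mallows trees that we use is the following recursion from~\cite[Section~7]{EGW}, which determines their law.

\begin{prop}\label{prop:split}
Let $n\ge1$ and $q\in[0,1]$. For $0\le k<n$, the left subtree of the root of $T_{n,q}$ has $k$ nodes with probability $q^k/[n]_q$. Given this event, the left and right subtrees of the root are independent copies of $T_{k,q}$ and $T_{n-1-k,q}$.
\end{prop}

This law is also that of the number of tails before the first head in $n$ coin tosses, given that there is a head. So toss a row of $n$ independent coins, each showing heads with probability $1-q$, and let $B$ be the number of heads. The heads cut the row into $B+1$ runs of tails, some possibly empty. Call their lengths $L_0,L_1,\dots,L_B$, \emph{counting from the right}. For example, the row $\mathtt{TTHHTHTTT}$ has $B=3$ and $(L_3,L_2,L_1,L_0)=(2,0,1,3)$.

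Given the coins, let $T^{(0)},\dots,T^{(B)}$ be independent, with $T^{(j)}$ distributed as $T_{L_j,q}$. Take a rightward path of $B$ nodes, give them the left subtrees $T^{(B)},\dots,T^{(1)}$ from top to bottom, and attach $T^{(0)}$ at the end of the path. The result is
\[
T=\big\{\rc^{\,i}:0\le i<B\big\}\;\cup\;\bigcup_{j=1}^{B}\rc^{\,B-j}\,\lc\,T^{(j)}\;\cup\;\rc^{\,B}\,T^{(0)}\,.
\]
When $B=0$, this is just $T^{(0)}$.

\begin{prop}\label{prop:coins}
For all $n\ge0$ and $q\in[0,1]$, the tree $T$ has the law of $T_{n,q}$.
\end{prop}

Both propositions are proved in Section~\ref{sec:decomp}. Reading off depths in $T$, we get
\begin{equation}\label{eq:D}
h(T)=B+D\,,\qquad D=\max\Big\{h\big(T^{(0)}\big),\ \max_{1\le j\le B}\big(h(T^{(j)})+1-j\big)\Big\}\ge-1\,.
\end{equation}
Since $B$ is $\mathrm{Binomial}(n,1-q)$, it remains to control $D$, which we call the \emph{excess height}.

\subsection{Bounds on the excess height}\label{sec:excess}

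A single estimate bounds $D$ from above for all values of the parameters. It also supplies the integrability needed for convergence in $L_p$.

\begin{prop}\label{prop:upper}
There are absolute constants $\delta,C>0$ such that, for all $n\ge1$ and $q\in[0,1]$,
\[
\E\big[e^{\delta(D-c^*\log[n]_q)}\big]\le C\,.
\]
\end{prop}

For the lower bound we look at $T^{(0)}$ alone. Let $(U_v)_{v\in T_\infty}$ be independent and uniform on $(0,1)$, and define
\[
P_\varnothing=1\,,\qquad P_{v\lc}=U_vP_v\,,\qquad P_{v\rc}=(1-U_v)P_v\,,\qquad M_k=\max_{|v|=k}P_v\,.
\]
These variables depend on neither $n$ nor $q$.

\begin{prop}\label{prop:lower}
For all $q\in[0,1]$ and all integers $0\le m\le n$ and $k\ge0$,
\[
\p(D\ge k)\ge q^m\,\p\big([m]_qM_k>k\big)\,.
\]
\end{prop}

\begin{lemma}\label{lem:brw}
Almost surely, $\liminf_{k\to\infty}k^{-1}\log M_k\ge-1/c^*$.
\end{lemma}

Proposition~\ref{prop:upper} is proved in Section~\ref{sec:upper}, and the last two statements in Section~\ref{sec:lower}.

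\section{Decomposition of Mallows trees}\label{sec:decomp}

This section justifies the coin construction, starting from the definition of the model.

\begin{proof}[Proof of Proposition~\ref{prop:split}]
The left subtree of the root of $\bst{\sigma}$ has $k$ nodes exactly when $\sigma(1)=k+1$. The first entry then belongs to $k$ inversions, and the other entries can come in any relative order. Hence this event has probability proportional to $q^k$.

A permutation with $\sigma(1)=k+1$ is specified by three free choices: the set $A$ of positions of the values $1,\dots,k$, the relative order of $\sigma^-$, and the relative order of $\sigma^+$. The number $\Inv(\sigma)-\Inv(\sigma^-)-\Inv(\sigma^+)$ depends only on $A$. Thus $q^{\Inv(\sigma)}$ factorizes over the three choices, and the two relative orders are independent Mallows permutations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coins}]
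We argue by induction on $n$. Given $B=0$, the tree $T=T^{(0)}$ has the law of $T_{n,q}$ by definition. This settles the cases $n=0$ and $q=1$.

Otherwise, condition on $B\ge1$. For $0\le k<n$, the leftmost head is at position $k+1$ with probability $q^k(1-q)/(1-q^n)=q^k/[n]_q$. Given this position, the left subtree of the root is a copy of $T_{k,q}$. The right subtree is independent of it, and is obtained by applying the construction to the last $n-1-k$ coins; by induction, it is a copy of $T_{n-1-k,q}$. By Proposition~\ref{prop:split}, $T$ also has the law of $T_{n,q}$ given $B\ge1$.
\end{proof}

\section{Excess height of Mallows trees}\label{sec:bounds}

We now establish the two bounds on $D$, and then Theorem~\ref{thm:main}.

\subsection{Upper tail bound}\label{sec:upper}

Let $x=c^*/2>1$. The equation defining $c^*$ can be rewritten as
\begin{equation}\label{eq:c}
c^*\log x=c^*-1\,.
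\end{equation}

\begin{lemma}\label{lem:moment}
For $m\ge1$ and $q\in(0,1]$, we have $\E\big[x^{h(T_{m,q})}\big]\le2\,[m]_q^{c^*-1}\,q^{-c^*m}$.
\end{lemma}

\begin{proof}
Let $z_m=\E[x^{h(T_{m,q})}]$ and $s_m=z_0+\dots+z_{m-1}$. By Proposition~\ref{prop:split} and the inequality $x^{1+\max(a,b)}\le x(x^a+x^b)$,
\[
z_m\le x\sum_{k=0}^{m-1}\frac{q^k}{[m]_q}\,(z_k+z_{m-1-k})\le\frac{c^*s_m}{[m]_q}\,.
\]
Bernoulli's inequality and the identity $[m+1]_q=1+q[m]_q$ then give
\[
\frac{s_{m+1}}{s_m}\le1+\frac{c^*}{[m]_q}\le\Big(1+\frac1{q[m]_q}\Big)^{c^*}=\Big(\frac{[m+1]_q}{q[m]_q}\Big)^{c^*}.
\]
These bounds telescope to $s_m\le s_1[m]_q^{c^*}q^{-c^*m}$. Since $s_1=z_0=2/c^*$, the lemma follows from the first display.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
If $q=0$, then $D=-1$ and $[n]_q=1$, so the expectation is at most $1$. Assume that $q>0$, and set $\delta=(\log x)/(2c^*)$ and $t=c^*\log[n]_q$. By~\eqref{eq:c}, $x^t=[n]_q^{c^*-1}$. Hence, for $1\le m\le n$, Jensen's inequality and Lemma~\ref{lem:moment} yield
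\begin{equation}\label{eq:jensen}
\E\big[e^{\delta(h(T_{m,q})-t)}\big]\le\E\big[x^{h(T_{m,q})-t}\big]^{1/(2c^*)}\le2q^{-m/2}\,.
\end{equation}
This also holds for $m=0$, since $t\ge0$. Next, for every $j\ge0$,
\begin{equation}\label{eq:runs}
\E\big[q^{-L_j/2};\,j\le B\big]\le2\,.
\end{equation}
This is clear for $q=1$. For $q<1$, extend the row of coins indefinitely to the left, which can only lengthen the runs. Run number $j$ now has length $m$ with probability $(1-q)q^m$, and $\sum_{m\ge0}(1-q)q^{m/2}=1+\sqrt q\le2$.

By~\eqref{eq:D}, $e^{\delta D}\le\sum_{j=0}^Be^{\delta(h(T^{(j)})+1-j)}$. Applying~\eqref{eq:jensen} conditionally on the coins, and then~\eqref{eq:runs}, we obtain
\[
\E\big[e^{\delta(D-t)}\big]\le4\sum_{j\ge0}e^{\delta(1-j)}=:C\,.\qedhere
\]
\end{proof}

\subsection{Lower tail bound}\label{sec:lower}

We build a Mallows tree from the variables $U_v$, and measure each subtree of size $s$ by $[s]_q$. On this scale, the two children of $v$ inherit at least the fractions $U_v$ and $1-U_v$, up to a loss of $1$.

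\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix $\ell\ge0$ and define sizes $S_v$ recursively, starting from $S_\varnothing=\ell$. If $S_v=0$, both children of $v$ have size $0$. If $S_v=s\ge1$, let $K$ be the unique element of $\{0,\dots,s-1\}$ with
\begin{equation}\label{eq:K}
[K]_q\le U_v[s]_q<[K+1]_q\,,
\end{equation}
and set $S_{v\lc}=K$ and $S_{v\rc}=s-1-K$. Then $K=i$ with probability $q^i/[s]_q$, so $\{v:S_v\ge1\}$ has the law of $T_{\ell,q}$ by Proposition~\ref{prop:split}. By subadditivity and~\eqref{eq:K},
\begin{align*}
[S_{v\lc}]_q&\ge[K+1]_q-1\ge U_v[S_v]_q-1\,,\\
[S_{v\rc}]_q&\ge[s]_q-[K]_q-1\ge(1-U_v)[S_v]_q-1\,.
\end{align*}
The resulting bounds are trivially true when $S_v=0$. By induction on $|v|$,
\begin{equation}\label{eq:sizes}
[S_v]_q\ge[\ell]_qP_v-|v|\qquad\text{for all }v\in T_\infty\,.
\end{equation}
So if $[\ell]_qM_k>k$, some node of depth $k$ has $S_v\ge1$. It follows that
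\[
\p\big(h(T_{\ell,q})\ge k\big)\ge\p\big([m]_qM_k>k\big)\qquad\text{for every }\ell\ge m\,.
\]
To finish, recall that $D\ge h(T^{(0)})$, and condition on the size $L_0$ of $T^{(0)}$. This size is at least $m$ exactly when the last $m$ coins are tails, which has probability $q^m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:brw}]
Fix $b\in(2,c^*)$. The function $c\mapsto c\log(2e/c)$ is strictly decreasing on $[2,\infty)$, so $\log(2e/b)>1/b$. Given $r\ge1$, call $vw$ a \emph{successor} of $v$ if $|w|=r$ and $P_{vw}/P_v\ge e^{-r/b}$. As $-\log(P_{vw}/P_v)$ is a sum of $r$ independent standard exponential variables, this has probability $\p(\mathrm{Poisson}(r/b)\ge r)$. The mean number of successors of $v$ is therefore at least
\[
2^re^{-r/b}\frac{(r/b)^r}{r!}=\exp\Big(r\Big(\log\frac{2e}{b}-\frac1b+o(1)\Big)\Big)\qquad(r\to\infty)\,.
\]
Fix $r$ for which this exceeds $1$. The iterated successors of $v$ then form a supercritical Galton--Watson process, determined by the uniform variables in the subtree rooted at $v$. The processes started from $\lc,\ \rc\,\lc,\ \rc\,\rc\,\lc,\dots$ are independent and identically distributed, so almost surely one of them survives. If it starts from $v$, then $M_{|v|+ir}\ge P_ve^{-ir/b}$ for all $i\ge0$. Since $M_k$ is non-increasing, $\liminf k^{-1}\log M_k\ge-1/b$. Now let $b\uparrow c^*$ along a sequence.
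\end{proof}

\subsection{Convergence of the height}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge3$, and write $q=q_n$ and $a_n=n(1-q)+c^*\log n$. Note that $a_n\ge1$ and $a_n\to\infty$. By Proposition~\ref{prop:coins} we may work with $T$, for which
\[
h(T)-a_n=\big(B-n(1-q)\big)+\big(D-c^*\log n\big)\,.
\]
The first term has mean zero and variance at most $a_n$, so it is $o_\p(a_n)$. Since $[n]_q\le n$, Proposition~\ref{prop:upper} shows that every moment of $(D-c^*\log n)_+$ is bounded in $n$. For convergence in probability, it remains to show that for each $\eps\in(0,1)$,
\begin{equation}\label{eq:goal}
\p\big(D<c^*\log n-\eps a_n\big)\longrightarrow0\,.
\end{equation}

As $D\ge-1$, this probability is zero unless $\eps a_n<c^*\log n+1$. We may therefore restrict to such $n$, along which $1-q=O((\log n)/n)$. Take
\[
m=\big\lfloor n/(\log n)^2\big\rfloor\qquad\text{and}\qquad k=\big\lceil(1-\eps)c^*\log n\big\rceil\ge c^*\log n-\eps a_n\,.
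\]
Then $q^m\ge1-m(1-q)\to1$, and so $[m]_q\ge mq^m=n^{1-o(1)}$. By Lemma~\ref{lem:brw}, almost surely $M_k\ge n^{-1+\eps-o(1)}$, and hence $[m]_qM_k\ge n^{\eps-o(1)}>k$ for large $n$. Proposition~\ref{prop:lower} gives $\p(D\ge k)\to1$, which proves~\eqref{eq:goal}.

Finally, $0\le h(T)/a_n\le B/a_n+(D-c^*\log n)_+$. Using $e^u-1\le2u$ for $u\in[0,1]$,
\[
\E\big[e^{B/a_n}\big]\le\exp\big(n(1-q)(e^{1/a_n}-1)\big)\le e^2\,.
\]
Thus every moment of $h(T)/a_n$ is bounded in $n$. For each $p>0$, the variables $|h(T)/a_n-1|^p$ are therefore uniformly integrable, and convergence in $L_p$ follows.
\end{proof}

\section{Concentration and distributional limits}\label{sec:limits}

Each remaining theorem transfers a standard property of the binomial variable $B$ to $h(T)=B+D$. We keep writing $q=q_n$.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $\mu=n(1-q)$, and assume without loss of generality that $\eps<1$. Chernoff's bound and Proposition~\ref{prop:upper} give, respectively,
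\[
\p\big(|B-\mu|>\eps\mu/2\big)\le2e^{-\eps^2\mu/12}\qquad\text{and}\qquad\p\big(D>\eps\mu/2\big)\le Cn^{\delta c^*}e^{-\delta\eps\mu/2}\,.
\]
Both bounds are $O(n^{-\lambda})$, and $D\ge-1\ge-\eps\mu/2$ for large $n$.
\end{proof}

For Theorem~\ref{thm:clt} only, we use a result of Devroye and Reed~\cite{DR} (see also~\cite{Reed}) on the uniform case: there is a constant $\beta$ such that
\begin{equation}\label{eq:DR}
\p\big(h(T_{r,1})\ge c^*\log r-\beta\log\log r\big)\longrightarrow1\qquad\text{as }r\to\infty\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Let $N=1/(1-q)$ and $w=\sqrt{nq(1-q)}$. The hypotheses imply that $N\le n$ for large $n$ and that $w\to\infty$. Thus $(B-n(1-q))/w$ is asymptotically standard normal, and it suffices to show that $D-c^*\log N=o_\p(w)$. The upper bound follows from Proposition~\ref{prop:upper}, because $[n]_q\le N$.

For the lower bound, pass to a subsequence along which $N$ is bounded or tends to infinity. In the first case, $D\ge-1$ is enough. In the second, $q\to1$, so $\log\log N=o(w)$. Take
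\[
m=\lfloor N/\log N\rfloor\,,\qquad r=\lfloor N/(\log N)^3\rfloor\,,\qquad k=\lfloor c^*\log r-\beta\log\log r\rfloor\,.
\]
Then $q^m\to1$, and $[m]_q\ge mq^m>rk$ for large $n$. Build $T_{r,1}$ from the variables $U_v$ by the rule~\eqref{eq:K} with parameter $1$. This rule gives $S_{v\lc}\le U_vS_v$ and $S_{v\rc}\le(1-U_v)S_v$, so $S_v\le rP_v$ for all $v$. Hence $h(T_{r,1})\ge k$ implies $M_k\ge1/r$, which implies $[m]_qM_k>k$. By Proposition~\ref{prop:lower} and~\eqref{eq:DR}, $\p(D\ge k)\to1$. Since $k=c^*\log N-O(\log\log N)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
With probability at least $1-2q-nq^2=1-o(1)$, the last two coins are heads and no two adjacent coins are both tails. On this event, $L_0=L_1=0$ and $L_j\le1$ for all $j$, so $D=-1$ by~\eqref{eq:D}. Then $n-1-h(T)$ equals $n-B$, a $\mathrm{Binomial}(n,q)$ variable, which converges in law to $\mathrm{Poisson}(\lambda)$.
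\end{proof}

\section{Further questions}

The identity $h(T)=B+D$ suggests two problems that the estimates above do not settle.

\begin{itemize}
\item Is the variance of $D$ bounded uniformly in $n$ and $q$? For $q=1$ this is the theorem of Reed~\cite{Reed} and Drmota~\cite{Drmota}. A positive answer would give a central limit theorem for the height, centred at its mean, whenever $nq_n(1-q_n)\to\infty$.
\item When $n(1-q_n)$ has a finite positive limit, the rescaled positions of the heads converge to a Poisson process on $[0,1]$. Can the subsequential limit laws of the centred height be described in terms of this process?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABC} L.~Addario-Berry and B.~Corsini, \emph{The height of Mallows trees}, Ann. Probab. 49 (2021), 2220--2271. Numbering as in arXiv:2007.13728.

\bibitem{Aslam} J.~A. Aslam, \emph{A simple bound on the expected height of a randomly built binary search tree}, Technical Report TR2001-387, Dartmouth College, 2001.

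\bibitem{Biggins} J.~D. Biggins, \emph{The first- and last-birth problems for a multitype age-dependent branching process}, Adv. in Appl. Probab. 8 (1976), 446--459.

\bibitem{CLRS} T.~H. Cormen, C.~E. Leiserson, R.~L. Rivest and C.~Stein, \emph{Introduction to Algorithms}, 3rd ed., MIT Press, 2009.

\bibitem{CorsiniRecord} B.~Corsini, \emph{The height of record-biased trees}, Random Structures Algorithms 62 (2023), 623--644.

\bibitem{CorsiniLimits} B.~Corsini, \emph{Limits of Mallows trees}, arXiv:2312.13817.

\bibitem{CDF} B.~Corsini, V.~Dubach and V.~F\'eray, \emph{Binary search trees of permuton samples}, arXiv:2403.03151.

\bibitem{Devroye} L.~Devroye, \emph{A note on the height of binary search trees}, J. ACM 33 (1986), 489--498.

\bibitem{DR} L.~Devroye and B.~Reed, \emph{On the variance of the height of random binary search trees}, SIAM J. Comput. 24 (1995), 1157--1162.

\bibitem{Drmota} M.~Drmota, \emph{An analytic approach to the height of binary search trees II}, J. ACM 50 (2003), 333--374.

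\bibitem{EGW} S.~N. Evans, R.~Gr\"ubel and A.~Wakolbinger, \emph{Trickle-down processes and their boundaries}, Electron. J. Probab. 17 (2012), no.~1.

\bibitem{GO} A.~Gnedin and G.~Olshanski, \emph{$q$-exchangeability via quasi-invariance}, Ann. Probab. 38 (2010), 2103--2135.

\bibitem{Hammersley} J.~M. Hammersley, \emph{Postulates for subadditive processes}, Ann. Probab. 2 (1974), 652--680.

\bibitem{Kingman} J.~F.~C. Kingman, \emph{The first birth problem for an age-dependent branching process}, Ann. Probab. 3 (1975), 790--801.

\bibitem{Mallows} C.~L. Mallows, \emph{Non-null ranking models. I}, Biometrika 44 (1957), 114--130.

\bibitem{Reed} B.~Reed, \emph{The height of a random binary search tree}, J. ACM 50 (2003), 306--332.

\end{thebibliography}

\end{document}
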